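# A short proof of the structure theorem for two-sided skew braces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trappeniers proved that every two-sided skew brace is an extension of a weakly trivial skew brace by a two-sided brace. We give a short proof from the axioms. Right distributivity is used once, to show that the additive automorphism $x\mapsto b\circ x-b$ acts on a star product through its first factor only. The same identity shows that the star product of any two ideals is an ideal. Trappeniers' theorems on prime and semiprime two-sided skew braces follow at once.

## 1. The theorem and previous work

A *two-sided skew brace* is a set $A$ with two group operations $+$ and $\circ$, neither assumed commutative, such that

$$a\circ(x+y)=a\circ x-a+a\circ y, \tag{L}$$

$$(x+y)\circ a=x\circ a-a+y\circ a. \tag{R}$$

Putting $x=y=0$ shows that the two groups have the same identity $0$. If $+$ is commutative, $A$ is a *two-sided brace*. An *ideal* is a normal subgroup $I$ of both groups such that $a\circ I=a+I$ for all $a$. Both operations then pass to $A/I$.

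Put

$$a*x=-a+a\circ x-x,\qquad a*_{\mathrm{op}}x=-x+a\circ x-a .$$

All products take precedence over $+$. For $X,Y\subseteq A$, let $X*Y$ be the additive subgroup generated by the elements $x*y$ with $x\in X$ and $y\in Y$. Define $X*_{\mathrm{op}}Y$ likewise. Write $A^2=A*A$ and $A^2_{\mathrm{op}}=A*_{\mathrm{op}}A$. One calls $A$ *weakly trivial* if $A^2\cap A^2_{\mathrm{op}}=0$.

**Theorem 1** (Trappeniers [9, Lemma 4.1, Theorem 4.3, Corollary 4.4]). *Let $A$ be a two-sided skew brace, and let $N=A^2\cap A^2_{\mathrm{op}}$.*

**(a)** *$A^2$ and $A^2_{\mathrm{op}}$ centralize each other in $(A,+)$. Consequently $N\subseteq Z(A^2+A^2_{\mathrm{op}},+)$.*

**(b)** *$N$ is an ideal of $A$ and a two-sided brace, and $A/N$ is weakly trivial. Thus $A$ is an extension of a weakly trivial skew brace by a two-sided brace.*

**The known proof.** Trappeniers proves (a) by expanding $(a+b)\circ(c+d)$ in two ways, developing a calculation of Nasybullov [7, Lemma 4.5]. For (b) he uses three further ingredients:

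- the result of Cedó, Smoktunowicz and Vendramin [1] that $A^2$ is an ideal;
- the opposite skew brace of Koch and Truman [5];
- an embedding criterion for weak triviality [9, Propositions 3.4 and 3.6].

This is the simplest earlier proof that I know. In work from 2026, Damele and Pérez-Calabuig [4, Section 3] reprove the commutation by the same double expansion, and Damele [2] quotes it from [9].

**What is new.** Section 2 proves Theorem 1 without the double expansion and without quoting any result on skew braces. We apply one automorphism to the standard identity that makes $A^2$ normal, and read off the commutation.

Section 4 uses the same automorphism to prove that $I*J$ is an ideal for *all* ideals $I$ and $J$. To my knowledge, only partial results were known. The cases $J\cap A^2_{\mathrm{op}}=0$ and $J\subseteq A^2_{\mathrm{op}}$ are in [9, Lemma 5.4]. Damele and Ercan [3, Theorem B] showed that $[I,I]_++I*I$ is an ideal, where $[I,I]_+$ is the additive commutator subgroup.

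## 2. Proof of Theorem 1

**(a)** By (L),

$$a*(x+y)=-a+a\circ x-a+a\circ y-y-x=a*x+(x+a*y-x). \tag{1}$$

Fix $b\in A$ and write $x'=b\circ x-b$. The map $x\mapsto x'$ is bijective, and (L) says that it is additive. Since $b\circ a=a'+b$, the law (R) gives $(a\circ x)'=(a'+b)\circ x-b=a'\circ x-x+x'$. Therefore

$$(a*x)'=-a'+(a\circ x)'-x'=a'*x. \tag{2}$$

Now apply the map $'$ to both sides of (1):

$$a'*(x+y)=a'*x+(x'+a'*y-x').$$

Comparing this with (1) for $a'$, we see that $x$ and $x'$ conjugate $a'*y$ to the same element. So $-x+x'=b*_{\mathrm{op}}x$ commutes with $a'*y$. As $b,x,a',y$ are arbitrary, $A^2_{\mathrm{op}}$ centralizes $A^2$. An element of $N$ therefore commutes with both subgroups, and so with their sum.

**(b)** By (1), every conjugate $x+a*y-x$ lies in $A^2$, so $A^2$ is normal in $(A,+)$. Since $a\circ x=a+a*x+x$, the projection $A\to(A,+)/A^2$ is a group homomorphism on $(A,\circ)$ as well as on $(A,+)$. Its kernel $A^2$ is thus normal in both groups, and its fibre through $a$ is both $a\circ A^2$ and $a+A^2$. Hence $A^2$ is an ideal.

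Reversing $+$ preserves the axioms and the definition of an ideal, and it turns $*$ into $*_{\mathrm{op}}$. So $A^2_{\mathrm{op}}$ is an ideal too, and hence so is $N$. By (a), $N$ is a two-sided brace. Finally, $(A/N)^2=A^2/N$ and $(A/N)^2_{\mathrm{op}}=A^2_{\mathrm{op}}/N$ intersect in $N/N=0$. ∎

## 3. Comparison with the known proof

**Why the argument works.** In a radical ring, where $a\circ x=a+x+ax$, we have $a*x=ax$ and $x'=(1+b)x$. Identity (2) is then the associative law

$$(1+b)(ax)=\big((1+b)a\big)x .$$

This form of associativity survives when addition is not commutative. By (2), the map $'$ changes only the first argument of $*$. By (1), additive conjugation is expressed by changing only the second argument. The two operations therefore commute on $A^2$. The last step is the familiar argument that an automorphism commuting with all inner automorphisms is central.

**What is saved.** The known proof of (a) carries out two expansions in four variables. Together they apply (L) three times and (R) three times. The proof above applies (L) twice and (R) once, each time to obtain an identity in three variables.

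The two applications of (L) establish (1) and the additivity of $x\mapsto x'$. Both are standard facts that already appear in the preliminaries of [9], where the map is called $\lambda_b^{\mathrm{op}}$. So the only calculation specific to two-sided skew braces is (2), and its single use of a distributive law replaces six. Part (b) reuses (1). It needs no further expansion, no appeal to [1] and no embedding criterion.

These counts refer to calculations that must be carried out, not to reuses of an identity already proved. The argument gains its economy from associativity and invertibility for $\circ$, which are among the hypotheses but are not used in the double expansion.

**Credit.** Reversing $+$ is the construction of [5]. Identity (2) is a rewriting of (R), and I claim no priority for the identity itself. The relation between two-sidedness and associativity of $*$ is studied in [8].

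## 4. Products of ideals

This section is not needed for Theorem 1. It shows that (2) also simplifies the results of [9, Section 5].

**Theorem 2.** *If $I$ and $J$ are ideals of a two-sided skew brace $A$, then $K=I*J$ is an ideal of $A$.*

*Proof.* Fix $b\in A$, with multiplicative inverse $\bar b$, and keep the notation $x'=b\circ x-b$. Since $I$ is an ideal, its image under this map is $I$. By (2), the image of $K$ is $K$. That is,

$$b\circ K=K+b .$$

Reversing both operations interchanges (L) and (R), preserves ideals, and turns $a*x$ into $x*a$. In the reversed structure, $K$ is the star product of $J$ and $I$. The equality just proved, applied there, reads

$$K\circ b=b+K .$$

By (R), the bijection $\rho(x)=x\circ b-b$ is additive. The conjugation $\gamma(x)=b\circ x\circ\bar b$ satisfies $\rho(\gamma(x))=x'$, so it is additive too (a fact due to Nasybullov [7, Lemma 4.1]). Thus $\gamma$ is an automorphism of both groups, and so it respects $*$. It maps $I$ onto $I$ and $J$ onto $J$, hence $K$ onto $K$. That is,

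$$b\circ K=K\circ b .$$

We have shown that $K+b=b\circ K=K\circ b=b+K$ for every $b\in A$. For $b\in K$ this gives $b\circ K=K$. Since $0\in K$, it follows that $K$ is a subgroup of $(A,\circ)$. The coset equalities now say that $K$ is an ideal. ∎

Following [6], call $A$ *prime* if $I*J\ne0$ for all nonzero ideals $I,J$. Call it *strongly prime* if every star product of finitely many nonzero ideals, with any bracketing, is nonzero. The terms *semiprime* and *strongly semiprime* are defined in the same way, with all factors equal to one nonzero ideal.

**Corollary 3** ([9, Theorems 5.5 and 5.6]). *A two-sided skew brace is prime if and only if it is strongly prime. It is semiprime if and only if it is strongly semiprime.*

*Proof.* The strong properties clearly imply the ordinary ones. If $A$ is prime, Theorem 2 and induction on the number of factors show that every star product of nonzero ideals is a nonzero ideal.

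Let $A$ be semiprime and let $I\neq0$ be an ideal. By Theorem 2, the rules $I_1=I$ and $I_{n+1}=I_n*I_n$ define a descending chain of nonzero ideals. By induction on $n$, every star product of at most $n$ copies of $I$ contains $I_n$, and so is nonzero. ∎
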